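\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\dist}{\mathbf{dist}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\cl}[1]{\lceil #1\rceil}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{hypothesis}{Hypothesis}

\title{Tight trade-offs for the (approximate) nearest colored node problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Color Distance Oracle (or Vertex-label Distance Oracle) for a graph with $n$ vertices and $\sigma$ colors estimates the distance from a query vertex to the nearest vertex of a query color. In space $O(kn\sigma^{1/k})$, stretch $4k-5$ is known with query time $O(\log k)$, and stretch $2k-1$ with query time $O(\sigma^{1/k}\log n)$. We prove lower bounds matching both results.

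First, for every $k\ge2$ and every $\sigma\le n^{2/3}$, any oracle of stretch less than $2k+1$ needs $\Omega(n\sigma^{1/k})$ bits, whatever its query time. For general $k$ this was known only under the Erd\H{o}s girth conjecture. Our proof is unconditional.

Second, we determine the exponents in the trade-off between stretch, space and label length for oracles that answer from a label of the vertex and a table of the color, as the two oracles above do. With short labels, stretch $4k-5$ cannot be improved in space $O(kn\sigma^{1/k})$. For $k\ge 3$, stretch $2k-1$ in that space needs labels of length $\sigma^{1/k-o(1)}$. A new oracle matches the lower bound at all intermediate points.

Finally, we show that $4k-5$ is optimal for arbitrary oracles with subpolynomial query time, unless point location can be beaten by a polynomial factor in space for emptiness queries with algebraic curves.
\end{abstract}

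\section{Introduction}

The input to the \textit{static} nearest colored node problem is an undirected graph $G=(V,E)$ on $n$ vertices, each carrying one of $\sigma$ colors. A query consists of a vertex $v$ and a color $c$ and asks for $\dist(v,c)$, the distance from $v$ to the set $V_c$ of vertices of color $c$. A \textit{Color Distance Oracle} of stretch $t$ returns a value between $\dist(v,c)$ and $t\cdot\dist(v,c)$. Hermelin, Levy, Weimann and Yuster \cite{HLWY} introduced these oracles, and Chechik \cite{Chechik} obtained stretch $4k-5$ in space $O(kn\sigma^{1/k})$. Probst \cite{Probst} lowered the query time of her oracle from $O(k)$ to $O(\log k)$, adapting a technique of Wulff-Nilsen \cite{WN}. His main result is a cell probe lower bound showing that $\Omega(\log k)$ time is necessary in this space when $\sigma=n^{\Theta(1)}$ and $k$ is not too large.

That lower bound is the same for every polylogarithmic stretch, so it leaves open whether $4k-5$ is the right stretch. The vertex-to-vertex oracle of Thorup and Zwick \cite{TZ} has stretch $2k-1$. Neiman and Spector \cite{NS} recently reached $2k-1$ for colors in space $O(kn\sigma^{1/k})$, but with query time $O(\sigma^{1/k}\log n)$. Two questions remain. Is $2k-1$ optimal for this space? And can it be combined with fast queries? Table~\ref{tab:bounds} lists the known bounds together with ours.

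\begin{table}[ht]
\centering\scriptsize
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lllll}
\textbf{Stretch} & \textbf{Space} & \textbf{Query Time} & \textbf{Condition} & \textbf{Ref}\\ \hline
$4k-5$ & $O(kn\sigma^{1/k})$ & $O(\log k)$ & & \cite{Chechik,Probst}\\
$2k-1$ & $O(kn\sigma^{1/k})$ & $O(\sigma^{1/k}\log n)$ & & \cite{NS}\\
$2k-1$ & $O(knD)$ & $O(s(k+\log\sigma))$ & \eqref{eq:tradeoff} holds & \textbf{New}\\ \hline
polylog$(n)$ & $S$ & $\Omega\big(\log\frac{\log\sigma}{\log(S/n)+\log\log n}\big)$ & $\sigma\le n^{1-\epsilon}$ & \cite{Probst}\\
$<2k+1$ & $\Omega(n\sigma^{1/(\fl{3k/2}-1)})$ bits & any & & \cite{TZ,LUW}\\
$<2k+1$ & $\Omega(n\sigma^{1/k})$ bits & any & girth conjecture & \cite{TZ}\\
$<2k+1$ & $\Omega(n\sigma^{1/k})$ bits & any & $\sigma\le n^{2/3}$ & \textbf{New}\\
$<2k+1$ & \multicolumn{2}{l}{\eqref{eq:tradeoff} is necessary up to a factor $\sigma^{\epsilon}$} & labelings & \textbf{New}\\
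$<4k-1$ & not $O(n\sigma^{1/k-\epsilon})$ & $n^{o(1)}$ & Hypothesis~\ref{hyp} & \textbf{New}
\end{tabular}
\caption{Upper bounds (top) and lower bounds (bottom) for static Color Distance Oracles, for $k\ge2$. Space is in words unless stated otherwise. The two rows citing \cite{TZ} apply their argument to disjoint copies of a graph of large girth on $\sigma$ vertices.}
\label{tab:bounds}
\end{table}

We answer the first question unconditionally. For all $k\ge2$ and $\sigma\le n^{2/3}$, stretch less than $2k+1$ requires $\Omega(n\sigma^{1/k})$ bits (Theorem~\ref{thm:space}). The usual argument for such a bound needs the girth conjecture, which is open except for $k=1,2,3,5$. With the graphs of Lazebnik, Ustimenko and Woldar \cite{LUW} it gives only an exponent of about $2/(3k)$. If the oracle also has to name a nearby vertex of the query color and $\sigma\le n^{2/3-\epsilon}$, our bound holds in words. For constant $k$, the space complexity of that problem is therefore $\Theta(n\sigma^{1/k})$.

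For the second question we first consider \textit{labelings}, which answer the query $(v,c)$ from a label stored for $v$ and a table stored for $c$. The static oracles of \cite{Chechik,NS} are labelings, and so is the stretch $4k-5$ oracle of \cite{Probst}. For $D\ge s\ge1$, we show that stretch $2k-1$ is possible with labels of length about $s$ and total space about $nD$ whenever
\begin{equation}\label{eq:tradeoff}
D^{\fl{k/2}+1}\,s^{\cl{k/2}-1}\ \ge\ \sigma
\end{equation}
(Theorem~\ref{thm:oracle}). If \eqref{eq:tradeoff} fails by a polynomial factor and $n$ is a large enough power of $\sigma$, then no stretch below $2k+1$ is possible (Theorem~\ref{thm:label}). In particular, fix $k\ge3$ and space $O(kn\sigma^{1/k})$. Labels of $O(k)$ words suffice for stretch $4k-5$, but any smaller stretch needs labels of $\sigma^{1/(k(k-2))-o(1)}$ bits. Stretch $2k-1$ needs $\sigma^{1/k-o(1)}$ bits, which is essentially what the oracle of \cite{NS} reads per query.

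We then drop the restriction to labelings. Theorem~\ref{thm:cond} shows that an arbitrary oracle with subpolynomial query time and a better space exponent than that of \cite{Chechik,Probst} would save a polynomial factor of space in a basic range searching problem. We fall short of an unconditional answer here: the hardness of that problem is a hypothesis that we introduce, and we do not derive it from an established conjecture. For vertex-to-vertex oracles, lower bounds in a restricted pivot-based model were recently given by Kadria and Roditty \cite{KR}.

All three lower bounds rest on one idea. The girth conjecture asks for a $q$-regular graph on about $q^k$ vertices with no cycle of length at most $2k$. We need only $q^k$ \textit{colors}, such that no short walk joins two vertices of the same color, and the graph itself may be larger. Such a coloring arises from any group action in which the neighborhood of a single point looks like a tree.

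\section{Preliminaries}

Our upper bound allows non-negative edge weights, and assumes that a distance fits in a word of $\Theta(\log n)$ bits. Our lower bounds use unweighted graphs. Graphs may be disconnected, and colors may be unused. We write $\textsc{Nearest}(v,c)$ for a vertex of $V_c$ closest to $v$. An oracle of stretch $t$ \textit{reports witnesses} if, whenever $\dist(v,c)$ is finite, it also returns a vertex of $V_c$ within distance $t\cdot\dist(v,c)$ of $v$. Logarithms are binary.

\textbf{Labelings.} A labeling assigns a string, its \textit{label}, to each vertex and a string, its \textit{table}, to each color. A decoder that is independent of the graph answers the query $(v,c)$ from $v$, $c$, the label of $v$ and the table of $c$. Our lower bound does not limit the running time of the decoder.

\textbf{Hash tables.} A static set with $O(1)$ words of data per element can be stored in linear space with constant worst-case look-up time \cite{FKS}.

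\textbf{Encoding bound.} Let $Z=(Z_1,\dots,Z_m)$, where each $Z_i$ takes at most $M\ge2$ values. Let $Y$ be a self-delimiting bit string. Suppose each $Z_i$ can be guessed with probability at least $2/3$ from $Y$ and shared random bits independent of $Z$. Fano's inequality \cite{CT} gives
\begin{equation}\label{eq:fano}
\mathbf{E}|Y|\ \ge\ \mathbf{H}(Z)-m\left(h(1/3)+\tfrac13\log(M-1)\right),
\end{equation}
where $\mathbf H$ is entropy and $h$ is the binary entropy function. For independent uniform bits, the right side is at least $m/13$. Any string of length $\ell$ has a self-delimiting encoding of length $2\ell+2$.

\textbf{Norms.} For a prime $p$, the norm $z\mapsto z^{1+p+\dots+p^{r-1}}$ maps $\F_{p^r}$ to $\F_p$ and vanishes only at $0$. It is a polynomial of degree $r$ in the coordinates of $z$ over $\F_p$.

\section{Static Color Distance Oracle}

We begin with the upper bound, which interpolates between the known oracles.

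\begin{theorem}\label{thm:oracle}
Let $k\ge2$ and let $D\ge s\ge1$ satisfy \eqref{eq:tradeoff}. There is a labeling of stretch $2k-1$ that reports witnesses and takes $O(knD)$ words in total. Every label has $O(s(k+\log\sigma))$ words, and queries take $O(s(k+\log\sigma))$ time.
\end{theorem}

The choice $s=D=\sigma^{1/k}$ gives the bounds of \cite{NS}, with $k+\log\sigma$ in place of $\log n$. The choice $s=1$, $k=2K-2$ gives stretch $4K-5$ in space $O(Kn\sigma^{1/K})$, as in \cite{Chechik}; in that case the query time of \cite{Probst} is better than the one stated here. The search alternates between the two endpoints as in \cite{TZ,NS}, and the treatment of level $0$ comes from \cite{TZrouting}. What we add is a separate sampling rate for each of the two directions.

Call $i\in\{0,\dots,k-1\}$ a \textit{table level} if $k-1-i$ is even, and a \textit{label level} otherwise. Let $A_0=V$ and $A_k=\emptyset$. For $0\le i\le k-2$, form $A_{i+1}$ by keeping each vertex of $A_i$ independently with probability $\pi_i$. Here $\pi_i=1/s$ if $i\ge1$ is a label level, and $\pi_i=1/D$ otherwise. Let $p_i(v)$ be a vertex of $A_i$ closest to $v$, with $p_0(v)=v$, and let
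\[
B_i(v)=\{x\in A_i \mid \dist(v,x)<\dist(v,A_{i+1})\}.
\]
The label $L(v)$ contains $v$, the vertices $p_i(v)$ for table levels $i$, and the sets $B_i(v)$ for label levels $i\ge1$. Each element is stored with its distance to $v$. The table $T(c)$ is a hash table containing
\begin{itemize}
\item the set $B_i(u)$, for each $u\in V_c$ and each table level $i$;
\item the vertex $p_i(u)$, for each $u\in V_c$ and each label level $i\ge1$;
\item each vertex $v$ for which $B_0(v)$ meets $V_c$.
\end{itemize}
Each element $x$ is stored with $\dist(x,c)$ and $\textsc{Nearest}(x,c)$. Finally, call $v$ \textit{heavy} if its sets $B_i(v)$ on label levels $i\ge1$ have total size at least $2s(k+\ln\sigma)$. For heavy $v$ we reset $L(v)$ to $\{v\}$ and insert $v$ into every table. The following routine estimate is proved in the appendix.

\begin{lemma}\label{lem:size}
The labels and tables have expected total size $O(knD)$.
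\end{lemma}

A query $(v,c)$ scans $L(v)$ and finds the $x\in L(v)\cap T(c)$ that minimizes $\dist(v,x)+\dist(x,c)$. It returns this sum and the witness $\textsc{Nearest}(x,c)$, or $\infty$ if there is no such $x$. The next lemma holds for every outcome of the sampling. Fixing an outcome of at most the expected size then proves Theorem~\ref{thm:oracle}.

\begin{lemma}
The returned value lies between $\dist(v,c)$ and $(2k-1)\dist(v,c)$.
\end{lemma}
\begin{proof}
The lower bound is the triangle inequality, and answers for heavy vertices are exact. So assume that $v$ is not heavy, let $u=\textsc{Nearest}(v,c)$, and let $d=\dist(v,u)<\infty$. Put $(y_i,y_i')=(v,u)$ on table levels and $(y_i,y_i')=(u,v)$ on label levels, so that $y_{i+1}=y_i'$. Say that level $i$ \textit{succeeds} if $p_i(y_i)\in B_i(y_i')$.

If no level below $i$ succeeds, then $\dist(y_i,A_i)\le id$. This is clear for $i=0$. If it holds for $i$ and level $i$ fails, then
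\[
\dist(y_{i+1},A_{i+1})\le\dist(y_i',p_i(y_i))\le(i+1)d .
\]
Since $A_k=\emptyset$, some level succeeds. Let $i$ be the first one and let $x=p_i(y_i)$. Then $\dist(v,x)+\dist(x,u)\le(2i+1)d\le(2k-1)d$. By construction $x\in L(v)\cap T(c)$, except possibly when $i=0$ is a label level. In that case $u\in B_0(v)$, so $v\in L(v)\cap T(c)$ and the answer is exact.
\end{proof}

\section{Separated colorings}

We now build the graphs used in the lower bounds. A walk is \textit{non-backtracking} if any two consecutive edges in it are distinct.

\begin{definition}
Let $H$ be a bipartite graph with sides $W$ and $X$, and let $\chi$ be a coloring of $X$. We call $H$ \emph{$k$-separated} if no non-backtracking walk of length between $2$ and $2k$, closed or not, has both ends in $X$ and of the same color.
\end{definition}

\begin{lemma}\label{lem:edge}
Let $H$ be $k$-separated and let $\{v,x\}$ be an edge with $x\in X$.
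\begin{enumerate}
\item[(i)] In every subgraph that omits this edge, $\dist(v,\chi(x))\ge2k+1$.
\item[(ii)] In $H$, every vertex $x'\ne x$ of color $\chi(x)$ has $\dist(v,x')\ge2k+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Paths from $v$ to $X$ have odd length. Take a path of length at most $2k-1$ from $v$ to a vertex of color $\chi(x)$. If it does not begin with $\{v,x\}$, prepending this edge gives a forbidden walk. If it begins with $\{v,x\}$ and ends at $x'\ne x$, deleting its first edge gives a forbidden walk.
\end{proof}

Fix $k\ge2$ and finite fields $\mathbb A$ and $\mathbb B$. Let $F_i=\mathbb B$ for odd $i$ and $F_i=\mathbb A$ for even $i$, and put $\Omega_k=F_1\times\dots\times F_k$. For $2\le i\le k$, fix a map $\varphi_i:F_{i-1}\to F_i$ that vanishes exactly at $0$. For $\lambda\in\mathbb A$ and $\mu,\nu\in\mathbb B$, define maps of $\Omega_k$ by
\begin{align*}
\alpha_\lambda&:\quad z_i\mapsto z_i+\lambda\,\varphi_i(z_{i-1})\ \text{ for even } i,\\
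\beta_{\mu,\nu}&:\quad z_1\mapsto z_1+\nu,\qquad z_i\mapsto z_i+\mu\,\varphi_i(z_{i-1})\ \text{ for odd } i\ge3,
\end{align*}
leaving the other coordinates unchanged. Each map reads only coordinates that it does not change when computing the added terms. Hence $\alpha_\lambda\alpha_{\lambda'}=\alpha_{\lambda+\lambda'}$ and $\beta_{\mu,\nu}\beta_{\mu',\nu'}=\beta_{\mu+\mu',\nu+\nu'}$, and all these maps are permutations. The maps $\alpha_\lambda$ and $\beta_{\mu,0}$ fix the origin $\mathbf0$.

For $\mathbb A=\mathbb B$ and $\varphi_i$ the identity, this alternating pattern is that of Ustimenko's graphs $A(k,q)$. These are quotients of the graphs underlying \cite{LUW}, and are known to have no short cycle through the zero vertex \cite{Ustimenko}. Turning one tree-like neighborhood into a graph of large girth by passing to a permutation group is also classical; see Biggs \cite{Biggs}. We use the action to color that graph, and we use nonlinear $\varphi_i$ to make its two degrees differ.

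\begin{lemma}\label{lem:word}
Let $1\le j\le k$. Suppose that $\nu_1\ne0$, that $\lambda_i\ne0$ for all $i$, and that $\mu_i\ne0$ for $1<i<j$. Then
\[
\beta_{\mu_j,\nu_j}\,\alpha_{\lambda_{j-1}}\,\beta_{\mu_{j-1},\nu_{j-1}}\cdots\alpha_{\lambda_1}\,\beta_{\mu_1,\nu_1}(\mathbf 0)\ne\mathbf 0 .
\]
\end{lemma}
\begin{proof}
Let the \textit{depth} of $z$ be the largest $i$ with $z_i\ne0$, and let $\mathbf0$ have depth $0$. Each of our maps raises the depth by at most one. Its inverse is a map of the same kind, so it also lowers the depth by at most one.

Apply the $2j-1$ factors from right to left. The first produces depth $1$. Suppose $2\le t\le j$ and the depth is $t-1$ after $t-1$ factors. The next factor sets coordinate $t$ to $\lambda_{t/2}\varphi_t(z_{t-1})$ if $t$ is even, and to $\mu_{(t+1)/2}\varphi_t(z_{t-1})$ if $t$ is odd. In the odd case $1<(t+1)/2<j$, so the new value is nonzero in both cases. The depth is thus $j$ after $j$ factors, and the remaining $j-1$ factors cannot bring it back to $0$.
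\end{proof}

\begin{lemma}\label{lem:graphs}
Let $k\ge2$.
\begin{enumerate}
\item[(a)] For every prime power $q$ there is a $q$-regular $k$-separated graph with at most $q^k$ colors and at most $q^{\fl{3k/2}-1}$ vertices on each side.
\item[(b)] For all integers $a,b\ge1$ there is a constant $\kappa$ such that, for every prime $p$, there is a $k$-separated graph with degree $p^a$ in $X$, degree $p^b$ in $W$, at most $p^{a\fl{k/2}+b\cl{k/2}}$ colors and at most $p^\kappa$ edges.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal A=\{\alpha_\lambda\mid\lambda\in\mathbb A\}$ and $\mathcal B=\{\beta_{\mu,\mu}\mid\mu\in\mathbb B\}$, and let $\Gamma$ be the permutation group they generate. We have $|\mathcal A|=|\mathbb A|$ and $|\mathcal B|=|\mathbb B|$. Also $\mathcal A\cap\mathcal B=\{1\}$, since $\mathcal A$ fixes $\mathbf0$ and no other element of $\mathcal B$ does. Let $X$ and $W$ be the sets of left cosets of $\mathcal A$ and $\mathcal B$, and let each $g\in\Gamma$ be an edge between $g\mathcal A$ and $g\mathcal B$. This graph is simple, with degree $|\mathbb A|$ in $X$ and degree $|\mathbb B|$ in $W$. Put
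\[
\chi(g\mathcal A)=g(\mathbf0).
\]
This is well defined and uses at most $|\Omega_k|=|\mathbb A|^{\fl{k/2}}|\mathbb B|^{\cl{k/2}}$ colors.

Consider a non-backtracking walk of length $2j\le2k$ between vertices of $X$, with first edge $g$ and last edge $g'$. Consecutive edges are distinct and lie alternately in a common coset of $\mathcal B$ and of $\mathcal A$. So $g'=gw$, where $w$ is an alternating product of $j$ nontrivial elements of $\mathcal B$ and $j-1$ nontrivial elements of $\mathcal A$. Lemma~\ref{lem:word} gives $w(\mathbf0)\ne\mathbf0$. The end colors $g(\mathbf0)$ and $g(w(\mathbf0))$ therefore differ, and the graph is $k$-separated. It remains to choose the $\varphi_i$ and bound $|\Gamma|$.

(a) Take $\mathbb A=\mathbb B=\F_q$ and let each $\varphi_i$ be the identity. Put $m=\fl{k/2}$ and $m'=\cl{k/2}$, and write $z\in\Omega_k$ as the pair
\[
f_1=1+z_2T+z_4T^2+\cdots \bmod T^{m+1},\qquad f_2=z_1+z_3T+\cdots \bmod T^{m'}.
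\]
Then $\alpha_\lambda$ adds $\lambda Tf_2$ to $f_1$, and $\beta_{\mu,\mu}$ adds $\mu f_1$ to $f_2$. So every element of $\Gamma$ is induced by a $2\times2$ matrix $(g_{ij})$ over $\F_q[T]$ of determinant $1$ with $g_{11}\equiv1$ and $g_{12}\equiv0$ modulo $T$. The permutation depends only on the first row modulo $T^{m+1}$ and the second row modulo $T^{m'}$. There are at most $q^m$ choices for each of $g_{11}$ and $g_{12}$, and $q^{m'}$ for $g_{21}$. Since $m'\le m+1$, these determine $g_{22}=(1+g_{12}g_{21})/g_{11}$ modulo $T^{m'}$. Hence $|\Gamma|\le q^{2m+m'}=q^{\fl{3k/2}}$, and each side has $|\Gamma|/q$ vertices.

(b) Take $\mathbb A=\F_{p^a}$ and $\mathbb B=\F_{p^b}$, and let $\varphi_i$ be the norm from $F_{i-1}$ to $\F_p\subseteq F_i$. Let $r=\max\{a,b\}$, and give weight $r^i$ to each coordinate of $z_i$ over $\F_p$. Every generator is a polynomial map over $\F_p$ in which the coordinates of the $i$th output have weighted degree at most $r^i$. Composition preserves this property. Such a map is described by $\kappa$ coefficients, for some $\kappa$ depending only on $k,a,b$. So $|\Gamma|\le p^\kappa$.
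\end{proof}

\section{Lower bounds for static Color Distance Oracles}

This section contains our two unconditional lower bounds. Both allow randomized constructions and queries, as long as each answer is correct with probability at least $2/3$.

\begin{theorem}\label{thm:space}
Let $k\ge2$ and $2\le\sigma\le n$. Any Color Distance Oracle of stretch less than $2k+1$ for unweighted graphs needs
\[
\Omega\left(n\cdot\min\left\{\sigma^{1/k},\ n^{1/(\fl{3k/2}-1)}\right\}\right)
\]
bits, with an absolute implied constant. For $\sigma\le n^{2/3}$ this is $\Omega(n\sigma^{1/k})$. If $\sigma\le n^{2/3-\epsilon}$ for a constant $\epsilon>0$ and the oracle reports witnesses, it needs $\Omega(n\sigma^{1/k}\log n)$ bits.
\end{theorem}

Thorup and Zwick \cite{TZ} observed that a vertex-to-vertex oracle must distinguish all subgraphs of a graph of large girth. Lemma~\ref{lem:edge} lets us run their argument with colors in place of vertices.

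\begin{proof}
Let $q\ge1$ be the largest power of two with $q^k\le\sigma-1$ and $2q^{\fl{3k/2}-1}\le n$. Then $q$ is at least a quarter of the minimum in the statement. Let $H$ be the graph of Lemma~\ref{lem:graphs}(a), or a single edge if $q=1$. Let $n_0$ be its number of vertices and put $M=\fl{n/n_0}$.

Take $M$ disjoint copies of $H$, all with the same coloring, and add isolated vertices to reach $n$ vertices. Give one further color to all vertices that have none so far. This graph has $m=Mn_0q/2\ge nq/4$ edges. Keep each edge independently with probability $1/2$, and build the oracle for the resulting subgraph. If an edge $\{v,x\}$ was kept, then $\dist(v,\chi(x))=1$ and the estimate is less than $2k+1$. If not, the estimate is at least $2k+1$ by Lemma~\ref{lem:edge}(i). The oracle thus reveals $m$ independent bits, and by \eqref{eq:fano} it has $\Omega(nq)$ bits.

For the last claim, note that $n_0\le2\sigma^{3/2}$, so $M\ge n^{\epsilon}$ for large $n$. Replace each vertex of $H$ by $M$ copies of the same color. Replace each edge by an independent, uniformly random perfect matching between the copies of its ends, and pad as before. Non-backtracking walks in this graph project to non-backtracking walks in $H$, so it is again $k$-separated. Let $\{v,x\}$ be an edge of $H$ with $x\in X$, and let $v'$ be a copy of $v$. By Lemma~\ref{lem:edge}(ii), the only valid witness for the query $(v',\chi(x))$ is the copy of $x$ matched to $v'$. So the oracle reveals $m$ variables with $M$ values each. Their joint entropy is $(m/M)\log M!\ge m\log(M/e)$. Now \eqref{eq:fano} gives $\Omega(m\log M)=\Omega(n\sigma^{1/k}\log n)$ bits.
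\end{proof}

The first term of the minimum is tight up to a factor $O(k\log n)$ by Theorem~\ref{thm:oracle}. The second term is the density of the graphs in \cite{LUW}, which to our knowledge are the densest known graphs of girth above $2k$ for $k\ne5$. Any polynomial improvement of that term would give denser ones. Indeed, every graph has a $(2k-1)$-spanner of girth above $2k$ \cite{ADDJS}, and this spanner together with the coloring is an oracle. So for large $k$, the range $\sigma\le n^{2/3}$ cannot be extended to a larger power of $n$ without progress on the girth conjecture itself.

Next we show that the exponents in \eqref{eq:tradeoff} are optimal for labelings.

\begin{theorem}\label{thm:label}
Fix $k\ge2$ and reals $\xi\ge\eta\ge0$ with
\[
(\fl{k/2}+1)\,\xi+(\cl{k/2}-1)\,\eta<1 .
\]
There is a constant $\kappa$ such that, for all large $\sigma$ and all $n\ge\sigma^\kappa$, no labeling of stretch less than $2k+1$ for unweighted graphs has labels of average length $O(\sigma^\eta)$ bits and tables of total length $O(n\sigma^\xi)$ bits.
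\end{theorem}

The hard graph has about $s$ random edges per vertex, which is too much information for the labels. We arrange that the tables must then store this information $D/s$ times over.

\begin{proof}
Choose an integer $m$ so large that $a=\fl{m\xi}+1$ and $b=\fl{m\eta}+1$ satisfy
\[
(\fl{k/2}+1)\,a+(\cl{k/2}-1)\,b\le m-1 .
\]
Take a prime $p$ with $\sigma^{1/m}/2\le p\le\sigma^{1/m}$, and put $D=p^a$ and $s=p^b$. Then $s$ divides $D$. As $\sigma$ grows, $s\to\infty$, $\sigma^\xi=o(D)$ and $\sigma^\eta=o(s)$. Let $H$ be the graph of Lemma~\ref{lem:graphs}(b), and let $e_0$ be its number of edges.

Keep each edge of $H$ independently with probability $1/2$. Then replace each $x\in X$ by $D/s$ twins $(x,i)$ that have the same neighbors as $x$, and give $(x,i)$ the color $(\chi(x),i)$. The number of colors used is at most
\[
D^{\fl{k/2}}s^{\cl{k/2}}\cdot D/s\le p^{m-1}<\sigma ,
\]
which leaves one color for all other vertices. The graph has $2e_0/s=\sigma^{O(1)}$ vertices, and we choose $\kappa$ so that this is at most $\sigma^\kappa$. Take as many independent copies as fit into $n$ vertices, and pad with isolated vertices. The result is determined by at least $ns/4$ independent random bits, one for each edge of each copy of $H$.

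Fix any index $i$. Paths through twins project to walks of the same length in the subgraph of $H$. By Lemma~\ref{lem:edge}(i), the distance from $v$ to the color $(\chi(x),i)$ is $1$ if the edge $\{v,x\}$ was kept, and at least $2k+1$ otherwise. So all the random bits can be decoded from the labels together with the tables of index $i$ alone.

Suppose the labeling exists. Choose the $i$ whose tables have the least expected total length. That length is at most $(s/D)\cdot O(n\sigma^\xi)=o(ns)$. The labels have total length $O(n\sigma^\eta)=o(ns)$. Making each string self-delimiting at most doubles these lengths and adds $O(n+\sigma)=o(ns)$ bits. This contradicts \eqref{eq:fano}.
\end{proof}

The condition on $\xi$ and $\eta$ is strict and $n$ can be polynomial in $\sigma$, so the theorem also holds with words in place of bits. Taking $k=2K-1$ and $\eta$ small shows that labels of length $\sigma^{o(1)}$ and stretch less than $4K-1$ rule out space $O(n\sigma^{1/K-\epsilon})$. With short labels, the best space exponent is therefore exactly $1/K$ for every stretch in $[4K-5,4K-1)$. The two label lengths quoted in the introduction follow by taking $\xi$ slightly above $1/k$ and applying the theorem with parameter $2k-3$ or $k$.

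\section{A conditional lower bound for general oracles}

Theorem~\ref{thm:label} depends on the decoder being unable to ask $v$ for the one edge that matters. To handle arbitrary oracles, we make many edges matter to each query.

Fix constants $d,u\ge1$ and let $M=\binom{d+2}{2}$. In the \textit{curve emptiness} problem we store $N$ points of $\mathbb Z^2$. A query is a polynomial $P$ in two variables of degree at most $d$ with integer coefficients, and asks whether $P$ vanishes at a stored point. Coordinates and coefficients have absolute value at most $N^u$. A curve of degree $d$ has $M-1$ parameters, and point location in the dual arrangement of hyperplanes \cite{Chazelle} solves the problem with $N^{M-1+o(1)}$ space and polylogarithmic query time. We know of no smaller space exponent for fast queries. For the related problem of reporting the points in a thin slab around a curve, Afshani and Cheng \cite{AC} proved that $M-1$ is the optimal exponent for fast queries on a pointer machine.

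\begin{hypothesis}\label{hyp}
For all $d\ge1$ and $\delta>0$ there is a $u$ such that no word RAM data structure solves curve emptiness with $O(N^{M-1-\delta})$ words and query time $N^{o(1)}$.
\end{hypothesis}

\begin{theorem}\label{thm:cond}
Assume Hypothesis~\ref{hyp}, and let $K\ge2$ and $\epsilon>0$. No error-free Color Distance Oracle of stretch less than $4K-1$ for unweighted graphs has space $O(n\sigma^{1/K-\epsilon})$ and query time $n^{o(1)}$.
\end{theorem}

Taking $K=k-1$, the hypothesis rules out every stretch below $4k-5$ in space $O(kn\sigma^{1/k})$ with subpolynomial query time, for each $k\ge3$. In particular it rules out stretch $2k-1$. We first embed many small instances over a finite field into one graph. Let $\mathcal P$ be the set of the $p^M$ polynomials in two variables of degree at most $d$ over $\F_p$.

\begin{lemma}\label{lem:sets}
For $K\ge2$ and $d\ge1$ there is a constant $\kappa$ with the following property. For every prime $p$ and all sets $S_1,\dots,S_m\subseteq\F_p^2$ with $m\ge p^\kappa$, there is an unweighted graph with $O(mp^2)$ vertices and $p^{(M+2)K}+1$ colors in which, using $O(m)$ extra words, any index $e$ and $P\in\mathcal P$ can be translated in constant time into a query $(v,c)$ such that
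\[
\dist(v,c)=1 \text{ if $P$ has a zero in } S_e,\qquad \dist(v,c)\ge4K-1 \text{ otherwise.}
\]
\end{lemma}
\begin{proof}
Let $k=2K-1$ and $q=p^M$. Use the maps of Section~4 with $\mathbb A=\F_q$, with $\mathbb B=\F_{p^2}$ identified with $\F_p^2$, and with norms as the $\varphi_i$. For $x\in\F_p^2$ and $\lambda\in\F_q$, define a permutation of $\mathcal P\times\Omega_k$ by
\[
\gamma_{x,\lambda}(P,z)=\left(P,\ \beta_{x,P(x)}\,\alpha_\lambda\,\beta_{x,P(x)}^{-1}(z)\right).
\]
The set $\mathcal A_x=\{\gamma_{x,\lambda}\mid\lambda\in\F_q\}$ is a group. It has order $q$, because Lemma~\ref{lem:word} shows that $\gamma_{x,\lambda}$ moves $(1,\mathbf0)$ when $\lambda\ne0$. If $P(x)=0$, then $\mathcal A_x$ fixes $(P,\mathbf0)$.

Let $\Gamma$ be the group generated by all the $\mathcal A_x$. Give weight $1$ to the coefficients of $P$ and argue as in Lemma~\ref{lem:graphs}(b). This shows that each element of $\Gamma$ is a polynomial map over $\F_p$ described by a constant number $\kappa$ of coefficients. So $|\Gamma|\le p^\kappa$, and an element can be stored in $O(1)$ words and evaluated in constant time.

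Distribute the sets over $\cl{m/|\Gamma|}$ copies of $\Gamma$, one set per element, padding with empty sets. Each copy gives a separate part of the graph, so we describe one copy and write $S_g$ for the set placed at $g$. Each $g\in\Gamma$ is a vertex, and all these vertices share one extra color. For each $x\in\F_p^2$, each coset $g\mathcal A_x$ and each $P\in\mathcal P$ with $P(x)=0$, there is a vertex $(x,g\mathcal A_x,P)$ of color $g(P,\mathbf0)$. This color does not depend on the coset representative. The vertex $g$ is adjacent to $(x,g\mathcal A_x,P)$ exactly when $x\in S_g$. A copy has at most $|\Gamma|+p^2\cdot(|\Gamma|/q)\cdot q$ vertices. Besides the extra color, there are $|\mathcal P|\cdot|\Omega_k|=q^Kp^{2K}$ colors.

The pair $(S_g,P)$ is translated into the query with vertex $g$ and color $c=g(P,\mathbf0)$. If $P$ has a zero $x\in S_g$, then the neighbor $(x,g\mathcal A_x,P)$ has color $c$. Now suppose that $P$ has no zero in $S_g$, but $\dist(g,c)<4K-1=2k+1$. The graph is bipartite, so a shortest path to color $c$ has the form
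\[
g=g_0,\ y_1,\ g_1,\ \dots,\ y_j,\ g_j,\ y_{j+1}\qquad\text{with } j\le k-1 .
\]
Let $x_i$ be the first entry of $y_i$. For $1\le i\le j$ we have $g_i=g_{i-1}\gamma_{x_i,\lambda_i}$ with $\lambda_i\ne0$. For $i<j$ we have $x_i\ne x_{i+1}$, since otherwise $g_{i+1}$ would be adjacent to $y_i$ and the path could be shortened.

Elements of $\Gamma$ do not change the polynomial, and $y_{j+1}$ has color $c$. So the last entry of $y_{j+1}$ is $P$, which gives $P(x_{j+1})=0$ and $g_j(P,\mathbf0)=g(P,\mathbf0)$. On the other hand $x_1\in S_g$, so $P(x_1)\ne0$ and hence $j\ge1$. Write $b_i=\beta_{x_i,P(x_i)}$. The element $g_j^{-1}g$ fixes $(P,\mathbf0)$, which means that
\[
b_j\,\alpha_{-\lambda_j}\,(b_j^{-1}b_{j-1})\,\alpha_{-\lambda_{j-1}}\cdots(b_2^{-1}b_1)\,\alpha_{-\lambda_1}\,b_1^{-1}(\mathbf0)=\mathbf0 .
\]
This product has $j+1\le k$ factors of the form $\beta_{\mu,\nu}$. The rightmost has $\nu=-P(x_1)\ne0$, and the inner ones have $\mu=x_i-x_{i+1}\ne0$. This contradicts Lemma~\ref{lem:word}.
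\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cond}]
Suppose such an oracle exists. We may assume $\epsilon\le1/K$. Choose $d$ with $\epsilon M\ge6$, take $\kappa$ from Lemma~\ref{lem:sets}, and choose $0<\theta<1/2$ with $(1-\theta)(M-1)>\kappa\theta$. We solve curve emptiness for this $d$ and an arbitrary $u$.

Let $R_0=N^{1-\theta}\log^3N$. Pick primes $p\in[N^\theta,2N^\theta]$ and $R\in[R_0,2R_0]$ uniformly and independently. Say that a query $P$ \textit{passes} if, for some stored point $z$, both $p$ and $R$ divide $P(z)$. A query that vanishes at a stored point always passes. A nonzero value $P(z)$ is bounded by $N^{O(1)}$, so it has $O(1)$ prime factors of size at least $N^\theta$. By the prime number theorem, both $p$ and $R$ divide it with probability $O(\log^2N/(N^\theta R_0))=O(1/(N\log N))$. So a query that vanishes at no stored point passes with probability $o(1)$. There are only $N^{O(1)}$ queries. Hence we can fix $O(\log N)$ pairs $(p,R)$ such that a query passes for all of them exactly when it vanishes at a stored point.

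It remains to test whether $P$ passes for one pair. Group the polynomials modulo $R$ into classes of nonzero scalar multiples. There are $m=\Theta(R^{M-1})$ classes, and $m\ge p^\kappa$ for large $N$. For the class $e$ of a polynomial $Q$, let
\[
S_e=\{z \bmod p\mid z\text{ is a stored point and } Q(z)\equiv0 \bmod R\}.
\]
Then $P$ passes exactly when $P\bmod p$ has a zero in $S_e$, where $e$ is the class of $P$. Apply Lemma~\ref{lem:sets} to these sets, and build the oracle for the resulting graph. Its stretch is less than $4K-1$, so one query decides whether $P$ passes, in time $N^{o(1)}$. Since
\[
\sigma^{1/K-\epsilon}=O\big(p^{(M+2)(1-\epsilon K)}\big)=O(p^{M-4}),
\]
the space is $O(mp^{M-2})=O((Rp)^{M-1}/p)$. Summed over all pairs, this is $N^{M-1-\theta}\log^{O(1)}N$. As $\theta$ does not depend on $u$, Hypothesis~\ref{hyp} fails for $d$ and $\delta=\theta/2$.
\end{proof}

\appendix
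\section{Proof of Lemma~\ref{lem:size}}

\begin{proof}
Let $i\le k-2$, condition on $A_0,\dots,A_i$, and list $A_i$ by distance from $v$. Every vertex of $B_i(v)$ precedes the first vertex kept in $A_{i+1}$. Hence
\[
\Pr[|B_i(v)|\ge j]\le(1-\pi_i)^j\le e^{-\pi_ij},
\]
so $|B_i(v)|$ is dominated by an exponential variable of mean $1/\pi_i\le D$. All pivots, and all sets $B_i(\cdot)$ with $i\le k-2$, thus contribute $O(knD)$ words in expectation. This includes the third kind of table entry, of which there are at most $\sum_v|B_0(v)|$.

Level $k-1$ contributes at most $|A_{k-1}|$ entries to each table. Among $\pi_0,\dots,\pi_{k-2}$, the definition assigns $1/s$ to $\cl{k/2}-1$ levels and $1/D$ to the other $\fl{k/2}$. By \eqref{eq:tradeoff},
\[
\sigma\cdot\mathbf E|A_{k-1}|=\frac{\sigma n}{D^{\fl{k/2}}s^{\cl{k/2}-1}}\le nD .
\]

Finally, let $Z$ be the total size of the sets $B_i(v)$ on label levels $i\ge1$. On each such level, the conditional expectation of $e^{|B_i(v)|/(2s)}$ is at most $2$, so $\mathbf E\,e^{Z/(2s)}\le2^k$. By Markov's inequality, $v$ is heavy with probability at most $2^ke^{-k}/\sigma\le1/\sigma$. Heavy vertices therefore add at most $n$ table entries in expectation.
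\end{proof}

\end{document}
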